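\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sfat}{sfat}
\DeclareMathOperator{\conv}{conv}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pl}{\mathrm{plug}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}[1]{\langle #1\rangle}

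\begin{document}

\title{The price of plug-in density ratio estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A guiding principle of density ratio estimation, attributed to Vapnik, is that $r=f/g$ should be estimated directly, and not by dividing separate estimates of $f$ and $g$. We determine when this is true. To this end we develop a minimax theory for all plug-in estimators, that is, all quotients of a statistic of the first sample and a statistic of the second. On the Hölder classes where the local polynomial estimator of Holzmann and Meister has pointwise risk of order $N^{-2\beta/(2\beta+d)}$, the best plug-in estimator has risk of exact order $N^{-2/(2+d)}$ for every $\beta\ge1$. At interior points this saturation occurs at smoothness two, and it disappears if, in addition, $r$ is bounded away from zero. Saturation at Lipschitz smoothness also holds for the integrated risk under an arbitrary reference distribution, up to a power of $\log\log N$.

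For a general bounded class of log-ratios we show that a uniformly consistent plug-in estimator exists if and only if the sequential fat-shattering dimensions of the class are finite, that is, if and only if the class is online learnable. For direct estimation, finite ordinary fat-shattering dimensions suffice. In particular, no plug-in estimator is uniformly consistent for a monotone density ratio on the unit interval.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_m$ be independent samples from distributions $P$ and $Q$ with densities $f$ and $g$. Estimates of the ratio $r=f/g$ are needed to correct for covariate shift, to estimate divergences and class probabilities, and to map relative risk in epidemiology. The obvious method is to estimate each density from its own sample and to divide. Density ratio estimation as a subject of its own rests on the conviction that this is wasteful. \citet{SSK12} derive it from the principle of \citet{V98} that one should not solve a more general problem as an intermediate step.

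That densities are harder to estimate than their ratio does not settle the matter, because the errors of numerator and denominator may cancel. Indeed, for a Lipschitz ratio the quotient of two kernel estimators with equal bandwidths is minimax optimal, even on classes over which neither density can be estimated consistently \citep[Section~3]{HM26}. A proof of the principle has to exclude every such cancellation.

In this paper we give such a proof, and we also identify the limits of the principle. We call $\hat r=\hat f/\hat g$ a plug-in estimator if $\hat f$ is any positive statistic of the $X$-sample and $\hat g$ is any positive statistic of the $Y$-sample. Our main findings are as follows.
\begin{enumerate}
\item On the Hölder classes of \citet{HM26}, no plug-in estimator can exploit more than Lipschitz smoothness. For $\beta\geq 1$, accuracy $\eps$ requires of the order $\eps^{-2-d}$ observations, whereas $\eps^{-2-d/\beta}$ suffice for a direct estimator. We also find the exact plug-in rates on two natural subclasses (Theorem~\ref{T:point}).
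\item The same saturation occurs in $L_2(Q)$ if $Q$ is arbitrary. For $\beta>2$ a polynomial loss remains even if $1/3\le r\le3$ (Theorem~\ref{T:global}).
\item For an arbitrary bounded class of log-ratios, uniformly consistent plug-in estimation is possible exactly if the class is online learnable (Theorem~\ref{T:char}).
\end{enumerate}

Let us review related work. A first line of research analyses particular quotients. \citet{KD95} discuss the benefit of a common bandwidth. \citet{K17} obtains rates for Lipschitz-type ratios that do not depend on the smoothness of $f$ and $g$, and regards them as support for the belief that plugging in is suboptimal. \citet{KSS10} compare a quotient of maximum likelihood estimators with direct methods in exponential families. \citet{HM26} point out that the kernel and nearest neighbor quotients in the literature gain nothing from smoothness beyond Lipschitz continuity. Theorem~\ref{T:point} shows that on their class this is true of every quotient.

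A second line constructs direct estimators, for example by least-squares importance fitting \citep{KHS09}, by convex risk minimization \citep{NWJ10} or by regularization in reproducing kernel Hilbert spaces \citep{ZKP23}. Our starting point is the local polynomial estimator of \citet{HM26}, which is pointwise minimax optimal for every Hölder smoothness of $r$, with no smoothness of $f$ or $g$. We are not aware of a lower bound in this literature that separates the class of all plug-in estimators from direct ones.

A third line compares generative and discriminative classifiers. \citet{G01} introduced a model of PAC learning in which each class is handled by its own unsupervised learner, and asked whether this restriction makes learning harder. Our definition is the analogue of his for the estimation of $r$. In a related framework, \citet{LSS07} construct a classification problem which a discriminative algorithm can solve and no generative one can. These papers do not treat the estimation of the ratio.

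On the methodological side, the reduction to order-based procedures by Ramsey's theorem, used for Theorem~\ref{T:char}, follows the work of \citet{ALMM19} on private learning. We combine it with the fact that bounded inner products cannot detect a long order \citep{KM81}. The estimator in that theorem combines the rank argument of \citet{L88} and \citet{RST15} with the gradient condition for mixture likelihoods of \citet{L83}. The repeated conditioning in the proof of Theorem~\ref{T:global} is reminiscent of stochastic localization \citep{E13}.

The paper is organized as follows. Section~\ref{sec:def} introduces plug-in estimators and their minimax risks. Section~\ref{sec:rates} contains the rates over Hölder classes, and Section~\ref{sec:char} the characterization for general classes. The main proofs are in Section~\ref{sec:proofs}, and the remaining ones in the Appendix.

We end with some notation. Put $N=\min\{m,n\}$ and
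\[
\tr{t}=\min\{|t|,1\},\qquad t\in\R,
\]
so that $\tr{s+t}\le\tr s+\tr t$. We write $\lambda^d$ for Lebesgue measure and $B$ for the open Euclidean unit ball in $\R^d$. Positive constants $c,C$ may change from line to line. Like the constants implied by $\asymp$ and $\mathcal O$, they depend only on the parameters of the class under consideration.

\section{Plug-in density ratio estimators}\label{sec:def}

A \emph{plug-in estimator} is an estimator of the form
\begin{equation}\label{eq:plug}
\hat r(x)=\frac{\hat f(x;X_1,\ldots,X_n,W)}{\hat g(x;Y_1,\ldots,Y_m,W)},
\end{equation}
where $\hat f$ and $\hat g$ are measurable functions with values in $(0,\infty)$, and $W$ is an auxiliary random element with known law, independent of the data. The two functions may be different, and they may depend on $m$, $n$ and the model. They need not integrate to one or be consistent for $f$ and $g$. The estimators in our upper bounds do not use $W$.

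For a class of pairs $(P,Q)$ with $\dd P=r\,\dd Q$, the pointwise and the integrated minimax risk are
\begin{equation}\label{eq:risks}
\cR_x=\inf_{\hat r}\sup_{(P,Q)}\E\tr{\hat r(x)-r(x)}^2,\qquad
\cR=\inf_{\hat r}\sup_{(P,Q)}\E\int\tr{\hat r-r}^2\,\dd Q ,
\end{equation}
with infima over all estimators. If the infima are restricted to plug-in estimators we write $\cR_x^\pl$ and $\cR^\pl$. The class is given as an argument.

\begin{remark}[Scope of the definition]
Definition \eqref{eq:plug} covers quotients of kernel, series, local likelihood and nearest neighbor density estimators, and of the likelihoods of two separately trained generative models. Tuning parameters may be coordinated in advance or chosen from the respective sample. Negative values, as produced by higher-order kernels, are no exception, since taking absolute values does not increase the error. What is excluded is that one of the two fits uses the other sample.
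\end{remark}

\begin{remark}[The loss]
Since the loss in \eqref{eq:risks} is truncated, our lower bounds also hold for the ordinary squared error. If $r\le L$, the truncated loss of $\hat r$ is equivalent to the squared error of $\min\{\hat r,L+1\}$. So the lower bounds are not caused by rare small denominators, and the upper bounds hold for the squared error after clipping. For a fixed class prior $\pi\in(0,1)$, the truncated loss is also equivalent to the squared error of the class probability $\pi\hat f/(\pi\hat f+(1-\pi)\hat g)$ reported by a generative classifier.
\end{remark}

\section{Rates of convergence}\label{sec:rates}

We begin with estimation at a point $x\in\R^d$. Fix $\beta>0$ and $\rho_1,\ldots,\rho_7>0$, and put $l=\lceil\beta\rceil-1$ and $\cU=x+\rho_1B$. Let $\cF_1(x)$ consist of the pairs of Lebesgue densities $(f,g)$ with the following properties. First, $f,g\le\rho_2$ on $\cU$, and
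\begin{equation}\label{eq:boundary}
\lambda^d\big(\{y:\|y-x\|<t,\ g(y)\ge\rho_3\}\big)\ge\rho_4t^d,\qquad 0<t<\rho_5 .
\end{equation}
Second, $f=rg$ almost everywhere on $\cU$ for an $l$ times continuously differentiable function $r:\cU\to\R$, whose partial derivatives of orders $0,\ldots,l$ are bounded by $\rho_6$ and satisfy
\[
|r^{(\mathbf k)}(y)-r^{(\mathbf k)}(x)|\le\rho_6\|y-x\|^{\beta-l},\qquad y\in\cU,\quad |\mathbf k|=l .
\]
This is the class $\cF(x)$ of \citet{HM26}. It allows $x$ to lie on the boundary of the support of $g$. We also consider the subclasses
\[
\cF_2(x)=\{(f,g)\in\cF_1(x): g\ge\rho_3\text{ on }\cU\},\qquad
\cF_\infty(x)=\{(f,g)\in\cF_2(x): r\ge\rho_7\text{ on }\cU\}.
\]
The next assumption ensures that the classes are not degenerate and that $\cF_1(x)$ admits a convex corner at $x$.

\begin{ass}[Constants]\label{ass}
$\rho_3<\rho_2$, \ $\rho_3\lambda^d(\cU)<1$, \ $\rho_4<\lambda^d(B)/2$, \ $\rho_5\le\rho_1$ \ and \ $\rho_7<1<\rho_6$.
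\end{ass}

\begin{theorem}[Exact pointwise rates]\label{T:point}
Let $d\ge1$, $\beta>0$ and $s\in\{1,2,\infty\}$, and put $\alpha=\min\{\beta,s\}$. Under Assumption~\ref{ass}, as $N\to\infty$,
\[
\cR_x^\pl\big(\cF_s(x)\big)\asymp N^{-2\alpha/(2\alpha+d)},
\qquad\text{whereas}\qquad
\cR_x\big(\cF_s(x)\big)\asymp N^{-2\beta/(2\beta+d)} .
\]
\end{theorem}

The second relation is due to \citet[Section~3]{HM26}. Thus, on their class, the local polynomial estimator beats every plug-in estimator by a power of $N$ as soon as $\beta>1$.

\begin{remark}[The source of saturation]
If $r_1g_1=r_2g_2$, the same numerator serves both denominators. Hence $\hat g(x)$ must change by about the factor $r_1(x)/r_2(x)$ when $g_1$ is replaced by $g_2$. But a quotient of two smooth ratios may vary on a short scale $h$. This happens when the ratios are of size $h$ at a corner of the support, or of size $h^2$ at an interior point. So $\hat g$ has to resolve the scale $h$, however smooth the ratios are. The proof uses only affine ratios for $s=1$ and only quadratic ones for $s=2$.
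\end{remark}

\begin{remark}[Where the principle fails]
On $\cF_\infty(x)$ a plug-in estimator is optimal for every $\beta$, although $f$ and $g$ have no smoothness. For each sample separately, one finds a polynomial $p$ such that reweighting by $e^{-p}$ gives the sample the local moments of Lebesgue measure, and reports $e^{p(x)}$. These are calibration weights in the sense of \citet{DS92}. Multiplying the density by the exponential of a polynomial shifts $p$ by that polynomial, so the roughness of $g$ cancels in the quotient.
\end{remark}

Next we turn to the integrated risk. Let $C^\beta(L)$ be the Hölder ball of real functions on $[0,1]^d$ whose partial derivatives of orders $0,\ldots,l$ are bounded by $L$, those of order $l$ being $(\beta-l)$-Hölder with constant $L$. Let $\cP_\beta$ consist of all pairs of probability measures on $[0,1]^d$ such that $\dd P=r\,\dd Q$ for some $r\in C^\beta(L)$. Let $\cP_\beta^+$ be the subclass for which $1/3\le r\le3$ on $[0,1]^d$.

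\begin{theorem}[Integrated risk]\label{T:global}
Let $d\ge1$ and $\beta\ge1$, and let $L$ exceed a constant depending on $\beta$ and $d$. Then, for all sufficiently large $N$,
\begin{gather}
\cR(\cP_\beta)\le C\,N^{-2\beta/(2\beta+d)},\label{eq:g1}\\
c\,\big(N(\log\log N)^d\big)^{-2/(2+d)}\le\cR^\pl(\cP_\beta)\le C\,N^{-2/(2+d)},\label{eq:g2}\\
\cR^\pl(\cP^+_\beta)\ge c\,\big(N(\log N)^{d/2}\big)^{-4/(4+d)} .\label{eq:g3}
\end{gather}
Both lower bounds remain valid if $P$ and $Q$ are required to have Lebesgue densities.
\end{theorem}

\begin{remark}[Parametric ratios and remaining gaps]
The ratios used for the lower bounds lie in a bounded subset of a fixed $(d+2)$-dimensional space of infinitely differentiable functions. On this set the proof of \eqref{eq:g1} gives the risk $\mathcal O(N^{-1}\log N)$. So plug-in estimators suffer from the curse of dimensionality even in a parametric model for $r$. We do not know whether the iterated logarithm in \eqref{eq:g2} can be removed, and we do not claim that the exponent in \eqref{eq:g3} is sharp.
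\end{remark}

\section{Uniform consistency over general classes}\label{sec:char}

Let $\cX$ be a measurable space and $\cH$ a nonempty class of measurable functions $u:\cX\to[-b,b]$. To avoid questions of measurability we take $\cH$ to be countable. The density ratio model $\cP(\cH)$ consists of all pairs $(P,Q)$ in which $Q$ is an arbitrary probability measure and
\[
r=\frac{\dd P}{\dd Q}=\frac{e^u}{\int e^u\,\dd Q}\qquad\text{for some }u\in\cH .
\]

A \emph{$\gamma$-tree} is a complete binary tree with the following labels. Each inner node carries a point $z\in\cX$ and a level $a\in\R$, and each leaf carries a function $u\in\cH$. We require $u(z)\le a$ for all leaves below the left child of the node $(z,a)$, and $u(z)\ge a+\gamma$ for all leaves below its right child. The \emph{sequential fat-shattering dimension} $\sfat_\gamma(\cH)$ is the supremum of the depths of $\gamma$-trees. For classes of indicators and $\gamma\le1$ it is the Littlestone dimension. It is finite for all $\gamma>0$ if and only if $\cH$ is online learnable under absolute loss \citep{RST15}. The ordinary fat-shattering dimension is obtained if all inner nodes of equal depth must carry the same label.

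\begin{theorem}[Characterization of plug-in consistency]\label{T:char}
\leavevmode
\begin{enumerate}
\item[(i)] If $\sfat_\gamma(\cH)<\infty$ for all $\gamma>0$, then $\cR^\pl(\cP(\cH))\to0$ as $N\to\infty$.
\item[(ii)] Otherwise there is $c>0$ such that $\cR^\pl(\cP(\cH))\ge c$ for all $m$ and $n$.
\end{enumerate}
\end{theorem}

The estimator in (i) maximizes a log-likelihood separately for each sample, over a common convex class of unnormalized mixtures which is built from $\cH$.

\begin{remark}[Comparison with direct estimation]
Least-squares importance fitting \citep{KHS09} minimizes
\begin{equation}\label{eq:lsif}
\hat M(v)=\frac1m\sum_{j=1}^mv(Y_j)^2-\frac2n\sum_{i=1}^nv(X_i),
\end{equation}
which has expectation $\int(v-r)^2\dd Q-\int r^2\dd Q$. If the ordinary fat-shattering dimensions of $\cH$ are finite, then by Lemma~\ref{L:gc} below $\hat M$ converges to its expectation, uniformly over $\{te^u:u\in\cH,\ e^{-b}\le t\le e^b\}$ and over $(P,Q)$. Hence $\cR(\cP(\cH))\to0$. So direct estimation succeeds and plug-in estimation fails for every class that is learnable from i.i.d.\ data but not online.
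\end{remark}

\begin{remark}[Monotone ratios]
The class $\cH=\{1_{[0,t]}:t\in[0,1]\cap\mathbb Q\}$ has Vapnik--Chervonenkis dimension one and infinite Littlestone dimension. Hence no plug-in estimator is uniformly consistent for monotone ratios on $[0,1]$, even if they have a single jump and values in $[1/e,e]$. This remains so for distributions with Lebesgue densities. To see this, apply (ii) to the initial segments of $\mathbb N$, and use $W$ to replace each observation or evaluation point $j\in\mathbb N$ by an independent uniform point of $(1-2^{1-j},1-2^{-j}]$.
\end{remark}

\section{Proofs}\label{sec:proofs}

This section contains the plug-in lower bounds of Section~\ref{sec:rates} and the proof of Theorem~\ref{T:char}. The other claims of Section~\ref{sec:rates} are proved in Appendix~\ref{app:rates}.

Given a plug-in estimator, we write $F_\mu=\log\hat f$ and $G_\mu=\log\hat g$ when these are computed from samples of sizes $n$ and $m$ from the distribution $\mu$. All samples that appear in one formula are independent, and $W$ is the same throughout.

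\subsection{Preparatory lemmas}

The following lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{L:log}
For $t>0$ and $0<r\le2$ we have $r\tr{\log t-\log r}\le2\tr{t-r}$.
\end{lemma}

A \emph{dual $\gamma$-tree} is defined like a $\gamma$-tree, but with functions at the inner nodes and points at the leaves. A \emph{$\gamma$-ladder} of length $k$ is a sequence $(u_i,z_i)_{i\le k}$ in $\cH\times\cX$ such that, for some $a\in\R$,
\[
u_i(z_j)\ge a+\gamma\quad\text{for }j<i,\qquad u_i(z_j)\le a\quad\text{for }j>i .
\]
The next lemma is known, see \citet{DG22} and \citet{AB25}.

\begin{lemma}\label{L:ladder}
The following are equivalent: (a) for every $\gamma>0$ the depth of $\gamma$-trees is bounded; (b) for every $\gamma>0$ the depth of dual $\gamma$-trees is bounded; (c) for every $\gamma>0$ the length of $\gamma$-ladders is bounded.
\end{lemma}

\begin{lemma}\label{L:gc}
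Suppose that all fat-shattering dimensions of $\cH$ are finite. Let $\cK$ consist of functions $\Phi(u_1,\ldots,u_j)$, with $u_i\in\cH$ and $\Phi$ from a finite set of Lipschitz functions, and let $\psi$ be Lipschitz on an interval containing their values. Then
\[
\sup_P\,\E\sup_{v\in\conv\cK}\Big|\frac1n\sum_{i=1}^n\psi(v(X_i))-\int\psi(v)\,\dd P\Big|\to0\qquad\text{as } n\to\infty .
\]
\end{lemma}

\subsection{Proof of the saturation bound in Theorem \ref{T:point}}\label{sec:pfpoint}

Let $x=0$ and $s\in\{1,2\}$, and consider a plug-in estimator with maximal risk $\eps^2$ over $\cF_s(0)$. We show that, for every $\beta$,
\begin{equation}\label{eq:sat}
\eps\ge c\,N^{-s/(2s+d)} .
\end{equation}
We join two densities by two chains. The first forces $\hat g(0)$ to change, and the second forces it to stay the same. All estimators are evaluated at $0$.

\smallskip
\emph{Step 1: The densities.} If $s=2$, let $\cC=\cU$ and $\ell(y)=\|y\|^2$. If $s=1$, let $\cC=\{y\in\cU:y_1\ge\kappa\|y\|\}$ and $\ell(y)=y_1$. Here $\kappa\in(0,1)$ is so small that $\lambda^d(\cC\cap tB)\ge\rho_4t^d$ for $t\le\rho_1$. In both cases $\ell(y)\ge c\|y\|^s$ on $\cC$.

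By Assumption~\ref{ass} there are $a>0$ and $\delta_0\in(0,1)$ with $ae^{-\delta_0}\ge\rho_3$, $ae^{\delta_0}\le\rho_2$ and $ae^{\delta_0}\lambda^d(\cU)<1$. Fix a density $q$ which vanishes on $\cU$. For $\varphi:\cC\to[0,e^{\delta_0}]$ define the density
\[
[\varphi]=a\varphi1_\cC+\Big(1-a\int_\cC\varphi\Big)q .
\]
The weight of $q$ is bounded away from zero. If $|\log\varphi|\le\delta_0$, then $[\varphi]$ satisfies the conditions on $g$ in $\cF_s(0)$. For two such functions,
\begin{equation}\label{eq:chi}
\chi^2\big([\varphi']\,\|\,[\varphi]\big)\le C\int_\cC(\log\varphi'-\log\varphi)^2 .
\end{equation}

Put $h=N^{-1/(2s+d)}$, $J=2^{d-1}$ and $\delta=\delta_0/(dJ)$. From now on let $\varphi$ be given by
\[
\log\varphi(y)=\sum_{j=0}^d(-1)^j\binom dj\log\big(h^{-s}\ell(y)+1+j\delta\big).
\]
By the mean value theorem for finite differences, $\log\varphi(y)=-(d-1)!\,\delta^d\xi^{-d}$ for some $\xi$ with $0\le\xi-1-h^{-s}\ell(y)\le d\delta$. Therefore
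\begin{equation}\label{eq:bump}
\tr{\log\varphi(0)}\ge c,\qquad
\int_\cC(\log\varphi)^2\le C\int_{\R^d}\big(1+c\|y/h\|^s\big)^{-2d}\dd y\le Ch^d .
\end{equation}

\emph{Step 2: A chain with common numerators.} The positive coefficients in the definition of $\log\varphi$ sum to $J$, and the negative ones to $-J$. Hence $\varphi=\prod_{i=1}^Jr_i/r_i'$, where each $r_i$ and $r_i'$ has the form
\[
c_1\big(\ell+h^s(1+j\delta)\big),\qquad 0\le j\le d .
\]
We choose $c_1>0$, independently of $h$, so small that these polynomials are bounded by $1$ on $\cU$ and satisfy the smoothness conditions of $\cF_1(0)$. They are positive on $\cC$, and there $|\log(r_i/r_i')|\le d\delta$. So the partial products $\varphi_0=1,\varphi_1,\ldots,\varphi_J=\varphi$ satisfy $|\log\varphi_i|\le\delta_0$.

Let $f_i=[r_i\varphi_{i-1}]=[r_i'\varphi_i]$. The pairs $(f_i,[\varphi_{i-1}])$ and $(f_i,[\varphi_i])$ belong to $\cF_s(0)$, with ratios $r_i$ and $r_i'$. Both ratios are at least $c_1h^s$ at $0$. By Lemma~\ref{L:log},
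\[
\E\tr{F_{f_i}-G_{[\varphi_{i-1}]}-\log r_i(0)}+\E\tr{F_{f_i}-G_{[\varphi_i]}-\log r_i'(0)}\le\frac{4\eps}{c_1h^s}.
\]
We eliminate $F_{f_i}$ by the triangle inequality and sum over $i$. This gives
\begin{equation}\label{eq:chain1}
\E\tr{G_{[\varphi]}-G_{[1]}-\log\varphi(0)}\le C\eps h^{-s}.
\end{equation}

\emph{Step 3: A chain of nearly indistinguishable densities.} Let $g_j=[\varphi^{j/k}]$ for $j=0,\ldots,k$. By \eqref{eq:chi} and \eqref{eq:bump}, we can choose $k\le C(Nh^d)^{1/2}=Ch^{-s}$ such that both $\chi^2$-divergences between $g_{j-1}$ and $g_j$ are at most $1/N$. Each pair $(g_j,g_j)$ belongs to $\cF_s(0)$, so Lemma~\ref{L:log} gives $\E\tr{F_{g_j}-G_{g_j}}^2\le4\eps^2$.

Compare the law of the data under $(g_j,g_{j-1})$ with that under $(g_{j-1},g_{j-1})$ if $n=N$, and with that under $(g_j,g_j)$ otherwise. The likelihood ratio has second moment at most $(1+1/N)^N\le e$. By the Cauchy--Schwarz inequality, $\E\tr{F_{g_j}-G_{g_{j-1}}}\le2\sqrt e\,\eps$. Hence $\E\tr{G_{g_j}-G_{g_{j-1}}}\le6\eps$, and
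\begin{equation}\label{eq:chain2}
\E\tr{G_{[\varphi]}-G_{[1]}}\le6k\eps\le C\eps h^{-s}.
\end{equation}
Adding \eqref{eq:chain1} and \eqref{eq:chain2} yields $c\le\tr{\log\varphi(0)}\le C\eps h^{-s}$, which is \eqref{eq:sat}. \qed

\subsection{Proof of the lower bounds in Theorem \ref{T:global}}

Consider a plug-in estimator with maximal risk $\eps^2$ over $\cP_\beta$ or $\cP_\beta^+$. We show that, if $\eps$ is too small, its numerator or denominator can estimate the masses of atoms which are mostly absent from the sample. Until Step~5 all distributions have finite support, and $\mu(z)$ denotes the mass of $z$.

\smallskip
\emph{Step 1: A comparison inequality.} Let $T=F$ if $n\le m$ and $T=G$ otherwise, so that $T$ uses $N$ observations. For a common atom $z$ of $\mu$ and $\nu$ put
\[
D_z(\mu,\nu)=\E\Big\langle T_\mu(z)-T_\nu(z)-\log\frac{\mu(z)}{\nu(z)}\Big\rangle ,
\]
where the two samples are independent even if $\mu=\nu$. Then $D_z$ is symmetric and satisfies the triangle inequality. If $(\mu,\nu)$ belongs to the class and $\mu\le2\nu$, then for every set $A$
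\begin{equation}\label{eq:key}
\sum_{z\in A}\mu(z)D_z(\mu,\nu)\le6\eps\,\nu(A)^{1/2},
\end{equation}
where terms with $\mu(z)=0$ are omitted. Indeed, Lemma~\ref{L:log} and the Cauchy--Schwarz inequality give
\[
\sum_{z\in A}\mu(z)\E\Big\langle F_\mu(z)-G_\nu(z)-\log\frac{\mu(z)}{\nu(z)}\Big\rangle\le2\eps\,\nu(A)^{1/2}.
\]
Combine this with the same inequality for $(\nu,\nu)$ if $T=F$, and for $(\mu,\mu)$ if $T=G$, and use $\mu\le2\nu$.

\smallskip
\emph{Step 2: Three operations.} Let $K$ be an even integer with $K^d\le N$. Let $\Gamma=\{j/(2K):0\le j<K\}^d$ and $z_*=(3/4,\ldots,3/4)$. For a distribution $\pi$ on $\Gamma$ and $0<w\le1/2$ put
\[
\mu_{w,\pi}=w\pi+(1-w)\delta_{z_*},\qquad\mu_\pi=\mu_{1/2,\pi},\qquad
V(\pi)=\sum_z\pi(z)D_z(\mu_\pi,\mu_{\delta_z})\le1 .
\]
Fix a $C^\infty$-function $\phi$ with values in $[0,1]$, equal to $1$ on $[0,1/2]^d$ and to $0$ at $z_*$. All ratios below have the form $\phi v+(1-\phi)t$, where $v$ is affine with coefficients bounded by $1$, and $t\in[1,2]$. They belong to $C^\beta(L/2)$ if $L$ is large. If $1/2\le v\le1$ on $[0,1]^d$, they take values in $[1/2,2]$.

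\emph{(a) Changing the weight.} For $w\le w'\le\min\{2w,1/2\}$, the pair $(\mu_{w,\pi},\mu_{w',\pi})$ has such a ratio, with $v=w/w'$ and $t=(1-w)/(1-w')$. So \eqref{eq:key} with $A=\Gamma$ gives $\sum_z\pi(z)D_z(\mu_{w,\pi},\mu_{w',\pi})\le6\sqrt2\,\eps w^{-1/2}$. Doubling the weight repeatedly and summing a geometric series, we obtain
\begin{equation}\label{eq:weight}
\sum_z\pi(z)D_z(\mu_{w,\pi},\mu_\pi)\le30\,\eps w^{-1/2}.
\end{equation}

\emph{(b) Conditioning on a coin toss.} Let $q$ be affine and $\kappa>0$. Suppose that $\kappa q$ and $\kappa(1-q)$ have coefficients bounded by $1$ and take values in $[0,1]$ on the support of $\pi$. For $\cP_\beta^+$ suppose also that they take values in $[1/2,1]$ on $[0,1]^d$. If $p=\int q\,\dd\pi>0$, put $\pi^q=q\pi/p$ and $w=\kappa p/2$. The pair $(\mu_{w,\pi^q},\mu_\pi)$ has a ratio of the above form, with $v=\kappa q$ and $t=2(1-w)$. By \eqref{eq:key} and \eqref{eq:weight},
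\[
p\sum_z\pi^q(z)D_z(\mu_{\pi^q},\mu_\pi)\le p\,\big(6\eps w^{-1}+30\eps w^{-1/2}\big)\le72\eps/\kappa .
\]
The same holds for $1-q$. Since $\pi=p\pi^q+(1-p)\pi^{1-q}$, the triangle inequality gives
\[
V(\pi)\le pV(\pi^q)+(1-p)V(\pi^{1-q})+144\eps/\kappa .
\]
Now draw $Z$ from $\pi$, toss $J$ conditionally independent coins with success probability $q(Z)$, and let $\pi_J$ be the posterior law of $Z$. Iterating the last inequality shows that
\begin{equation}\label{eq:coin}
V(\pi)\le\E V(\pi_J)+144J\eps/\kappa .
\end{equation}

\emph{(c) Removing a small mass.} Let $\pi(A)=1-\eta>0$ and $\pi'=\pi(\cdot\mid A)$. The laws of $N$ observations from $\mu_\pi$ and from $\mu_{\pi'}$ have total variation distance at most $N\eta$. Also $\tr{\log(1-\eta)}\le2\eta$, and the atoms outside $A$ contribute at most $\eta$ to $V(\pi)$. Hence
\begin{equation}\label{eq:remove}
V(\pi)\le V(\pi')+(N+3)\pi(A^c).
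\end{equation}
If $\pi(A)=0$, this holds trivially with $0$ in place of $V(\pi')$.

\smallskip
\emph{Step 3: Isolating an atom.} For $0\le k\le K$, let $V_i(k)$ be the supremum of $V(\pi)$ over all $\pi$ on whose support the coordinates $z_1,\ldots,z_{i-1}$ are constant and $z_i$ varies by at most $k/(2K)$. Then $V_1(K)=\sup_\pi V(\pi)$ and $V_i(0)=V_{i+1}(K)$ for $i<d$. Moreover $V_d(0)\le C\eps$, by \eqref{eq:weight} with $w=1/2$.

First consider $\cP_\beta$. Let $k\geq 1$, let $\pi$ be as in the definition of $V_i(k)$, and let $a$ be the smallest value of $z_i$ on its support. Take
\[
\kappa=k/(2K),\qquad q(z)=(z_i-a)/\kappa .
\]
A success rules out $z_i=a$ and a failure rules out $z_i=a+\kappa$. So \eqref{eq:coin} with $J=1$ gives
\begin{equation}\label{eq:rec1}
V_i(k)\le V_i(k-1)+288\,\eps K/k .
\end{equation}
Alternatively take $J=\lceil24\log N\rceil$, let $\bar q$ be the frequency of successes, and put $A=\{z:|q(z)-\bar q|\le1/4\}$. By Hoeffding's inequality, $\E\pi_J(A^c)=\mathbb P(Z\notin A)\le2e^{-J/8}\le2N^{-3}$. On $A$ the coordinate $z_i$ varies by at most $\kappa/2$. So \eqref{eq:coin} and \eqref{eq:remove} give
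\begin{equation}\label{eq:rec2}
V_i(k)\le V_i(\lfloor k/2\rfloor)+288\,J\eps K/k+8N^{-2}.
\end{equation}
Starting from $k=K$, apply \eqref{eq:rec2} as long as $k>J$, and \eqref{eq:rec1} afterwards. The first phase has at most $N$ steps, and in it the numbers $J/k$ sum to at most $2$. In the second phase the numbers $1/k$ sum to at most $1+\log J$. Summing over $i$, we find
\begin{equation}\label{eq:V1}
\sup_\pi V(\pi)\le C\eps K\log\log N+8d/N .
\end{equation}

For $\cP_\beta^+$ take $\kappa=3/2$, $q(z)=(1+z_i)/3$ and $J=\lceil216K^2\log N\rceil$. On the set $A=\{z\in\Gamma:|q(z)-\bar q|<1/(12K)\}$ the coordinate $z_i$ is constant, and $\E\pi_J(A^c)\le2e^{-J/(72K^2)}\le2N^{-3}$. Hence $V_i(K)\le V_i(0)+96J\eps+8N^{-2}$, and
\begin{equation}\label{eq:V2}
\sup_\pi V(\pi)\le C\eps K^2\log N+8d/N .
\end{equation}

\emph{Step 4: Light atoms cannot be weighed.} We use Assouad's argument. Let $M=K^d$ and $w=M/(2N)$. Split $\Gamma$ into $M/2$ pairs. For $\sigma\in\{-1,1\}^{M/2}$, let $\pi_\sigma$ give the masses $(1\pm\sigma_j/2)/M$ to the two points of the $j$th pair. Then
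\[
D_z(\mu_{w,\pi_\sigma},\mu_{\delta_z})=\E\tr{\Xi_z-\log\pi_\sigma(z)},\qquad
\Xi_z=T_{\mu_{w,\pi_\sigma}}(z)-T_{\mu_{\delta_z}}(z)-\log(2w).
\]
Flipping the sign of the pair that contains $z$ changes $\log\pi_\sigma(z)$ by $\log3>1$. It changes the law of $\Xi_z$ by at most $Nw/M=1/2$ in total variation. So the two corresponding values of $D_z$ sum to at least $1/2$, and the average of $D_z$ over $\sigma$ is at least $1/4$. As $\pi_\sigma(z)\ge1/(2M)$, for some $\sigma$ we have
\[
\frac18\le\sum_z\pi_\sigma(z)D_z(\mu_{w,\pi_\sigma},\mu_{\delta_z})\le\sup_\pi V(\pi)+30\,\eps\,(2N/K^d)^{1/2},
\]
where the second inequality uses \eqref{eq:weight}. For $\cP_\beta$ insert \eqref{eq:V1} and choose $K\asymp(N/(\log\log N)^2)^{1/(2+d)}$. For $\cP_\beta^+$ insert \eqref{eq:V2} and choose $K\asymp(N/(\log N)^2)^{1/(4+d)}$. For large $N$ this gives, respectively,
\[
1\le C\eps\big(N(\log\log N)^d\big)^{1/(2+d)}\qquad\text{and}\qquad 1\le C\eps\big(N(\log N)^{d/2}\big)^{2/(4+d)},
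\]
which are the two lower bounds.

\smallskip
\emph{Step 5: Lebesgue densities.} Suppose now that the risk is bounded by $\eps^2$ only for pairs with Lebesgue densities. Add independent uniform variables on $[0,\delta]^d$ to all observations and to the evaluation point. Including these variables in $W$, we obtain a new plug-in estimator.

Let $(\mu,\nu)$ be one of the pairs used above, with ratio $r$, and let $\mu_\delta,\nu_\delta$ be the smoothed distributions. For a suitable $C$ and small $\delta$, the function $r_\delta=(r+C\delta)/\int(r+C\delta)\,\dd\nu_\delta$ is nonnegative on the support of $\nu_\delta$, and $(r_\delta\nu_\delta,\nu_\delta)$ belongs to the class. For each atom $z$ we have $r_\delta=r(z)+\mathcal O(\delta)$ on $z+[0,\delta]^d$. So $r_\delta\nu_\delta$ is within $\mathcal O(\delta)$ of $\mu_\delta$ in total variation, and the new estimator has risk at most $\eps^2+\mathcal O(n\delta)$ at all these pairs. Apply Steps 1--4 to it and let $\delta\to0$. \qed

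\subsection{Proof of Theorem \ref{T:char}}

\begin{proof}[Proof of (i)]
Fix $\gamma\in(0,1/3]$. We construct a plug-in estimator whose maximal risk is at most $C\gamma+o(1)$, where here and below $C$ depends only on $b$. Since $\gamma$ is arbitrary, this proves (i).

\smallskip
\emph{Step 1: The mixture components.} For $A\subset\cX$ let $\rk A$ be the largest depth of a dual $\gamma$-tree with all leaves in $A$, and let $\rk\emptyset=-1$. By Lemma~\ref{L:ladder}, $D=\rk\cX$ is finite. Put $\chi(t)=\min\{1,\max\{0,t/\gamma\}\}$. Let $\cK$ consist of all functions
\[
k=\gamma^{-j}\prod_{i=1}^j\chi\big(\sigma_i(u_i-a_i)\big)\qquad\text{with}\qquad\rk\{k>0\}\le D-j,
\]
where $0\le j\le D+1$, $u_i\in\cH$, $a_i\in\gamma\mathbb Z$ and $\sigma_i=\pm1$. This class is countable, contains the constants $0$ and $1$, and is bounded by $\gamma^{-D}$.

We claim that for all $u\in\cH$ and $k\in\cK$ there are $c_k\in[-b-1,b+1]$ and $k^-,k^+\in\cK$ with
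\begin{equation}\label{eq:split}
k\,1\{|u-c_k|\ge2\gamma\}\le\gamma\,(k^-+k^+).
\end{equation}
This is trivial for $k=0$. Otherwise $k$ has $j\le D$ factors. Put $A=\{k>0\}$, and let $a$ be the largest element of $\gamma\mathbb Z\cap(-\infty,b]$ for which $\rk(A\cap\{u\le a\})<D-j$. Every level below $-b$ has this property, so $a$ exists and $a\ge-b-\gamma$. We also have
\[
\rk(A\cap\{u\ge a+2\gamma\})<D-j .
\]
Indeed, this set is empty if $a+\gamma>b$. Otherwise $\rk(A\cap\{u\le a+\gamma\})\ge D-j$. If the displayed inequality failed, joining two dual trees at the root $(u,a+\gamma)$ would give $\rk A>D-j$, a contradiction. Hence
\[
k^-=\gamma^{-1}k\,\chi(a-u)\qquad\text{and}\qquad k^+=\gamma^{-1}k\,\chi(u-a-2\gamma)
\]
belong to $\cK$, and \eqref{eq:split} holds with $c_k=a+\gamma$.

\smallskip
\emph{Step 2: The estimator.} Let $\cM=\gamma+(1-\gamma)\conv\cK$. This is a convex subset of $\conv\cK$, and its members take values in $[\gamma,\gamma^{-D}]$. Let $\hat f\in\cM$ maximize $n^{-1}\sum_i\log v(X_i)$ over $v\in\cM$ up to an error $1/n$. A measurable choice is possible among the mixtures with rational weights. Define $\hat g$ in the same way from the $Y$-sample.

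The fat-shattering dimensions are bounded by the sequential ones, and only finitely many levels $a_i$ give nonconstant factors on $[-b,b]$. So Lemma~\ref{L:gc} applies, and
\[
\zeta=\sup_{v\in\cM}\int\log(v/\hat f)\,\dd P\to0
\]
in probability, uniformly in $P$. For $v\in\cM$ and $t=\gamma^{2D+3}/2$, the function $(1-t)\hat f+tv$ lies in $\cM$. Since $\log(1+y)\ge y-y^2$ for $y\ge-1/2$, it follows that
\[
\int\frac v{\hat f}\,\dd P\le1+\frac\zeta t+t\gamma^{-2D-2}=1+\frac\zeta t+\frac\gamma2 .
\]
Take $v=\gamma+(1-\gamma)k$ and note that $(1+\gamma)/(1-\gamma)\le1+3\gamma$. The same argument applies to $\hat g$. Thus, with probability tending to one uniformly in $(P,Q)$,
\begin{equation}\label{eq:grad}
\int\frac k{\hat f}\,\dd P\le1+3\gamma\quad\text{and}\quad\int\frac k{\hat g}\,\dd Q\le1+3\gamma\qquad\text{for all }k\in\cK .
\end{equation}

\emph{Step 3: The quotient.} Assume \eqref{eq:grad}, and let $r=e^u/Z$ with $Z=\int e^u\dd Q$, so that $e^{-2b}\le r\le e^{2b}$. We show that $H=\hat f/(r\hat g)$ is close to $1$ by bounding integrals of $H$ and of $1/H$. Since $\hat f\in\conv\cK$,
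\begin{equation}\label{eq:H1}
\int H\,\dd P=\int\hat f/\hat g\,\dd Q\le1+3\gamma .
\end{equation}
Write $\hat g=\sum_k\nu_kk$ as a finite convex combination of members of $\cK$. Put
\[
A_k=\{|u-c_k|<2\gamma\},\qquad r_k=\frac{e^{c_k}}Z,\qquad
\theta=\sum_k\frac{\nu_kk1_{A_k}}{\hat g},\qquad q_k=\nu_k\int_{A_k}\frac k{\hat g}\,\dd Q .
\]
Then $0\le\theta\le1$ and $r_k\le C$, and $e^{-2\gamma}\le r/r_k\le e^{2\gamma}$ on $A_k$. By \eqref{eq:split} and \eqref{eq:grad},
\begin{equation}\label{eq:theta}
1-\sum_kq_k=\int(1-\theta)\,\dd Q\le2\gamma(1+3\gamma)\le4\gamma .
\end{equation}
So the numbers $(1+3\gamma)\nu_k-q_k$, which are nonnegative by \eqref{eq:grad}, sum to at most $7\gamma$. Hence
\[
(1+3\gamma)\sum_k\nu_kr_k\le\sum_kq_kr_k+C\gamma\le e^{2\gamma}\int\theta r\,\dd Q+C\gamma\le1+C\gamma .
\]
Using the first inequality in \eqref{eq:grad}, we conclude that
\begin{equation}\label{eq:H2}
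\int\frac\theta H\,\dd P=\sum_k\nu_k\int_{A_k}\frac{rk}{\hat f}\,\dd P\le e^{2\gamma}(1+3\gamma)\sum_k\nu_kr_k\le1+C\gamma .
\end{equation}
By \eqref{eq:theta}, $\int(1-\theta)\,\dd P\le C\gamma$. Together with \eqref{eq:H1} and \eqref{eq:H2} this gives $\int\theta\,(H+H^{-1}-2)\,\dd P\le C\gamma$. As $H+H^{-1}-2\ge\tr{H-1}^2/2$, we obtain $\int\tr{H-1}^2\dd P\le C\gamma$. The bounds on $r$ now give $\int\tr{\hat f/\hat g-r}^2\dd Q\le C\gamma$. When \eqref{eq:grad} fails, the loss is at most $1$.
\end{proof}

\begin{proof}[Proof of (ii)]
By Lemma~\ref{L:ladder}, for some $\gamma\in(0,2b]$ there are $\gamma$-ladders of every length. Fix $m$, $n$ and a plug-in estimator with maximal risk $\eps^2$. Put
\[
v_0=e^{-2b}/24,\qquad c_0=(e^\gamma-1)v_0<1 .
\]
We show that $\eps^2\ge v_0c_0^2/24$.

\smallskip
\emph{Step 1: A test that factorizes.} Let $h=\log(1+c_0/2)$ and $A=2b+2$, and define
\[
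\psi(t)=h^{-1}\lambda^1\big([t,t+h]\cap[h,A]\big)\in[0,1].
\]
Then $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[h,2b+1]$. Distinguishing whether or not $|\hat r-r|\le c_0/2$, we see that
\begin{equation}\label{eq:test}
\big|\psi(\log\hat r)-1\{r>1\}\big|\le4c_0^{-2}\tr{\hat r-r}^2\qquad\text{if }|r-1|\ge c_0\text{ and }0<r\le e^{2b}.
\end{equation}
For fixed data $\mathbf x\in\cX^n$, $\mathbf y\in\cX^m$ and $z\in\cX$, let $\Psi(\mathbf x,\mathbf y,z)$ be the expectation of $\psi(\log\hat r(z))$ over $W$. Write $F=\log\hat f(z;\mathbf x,W)$ and $G=\log\hat g(z;\mathbf y,W)$. Then
\begin{equation}\label{eq:inner}
\Psi(\mathbf x,\mathbf y,z)=\E\int h^{-1}1_{[F,F+h]}(t)\,1_{[G+h,G+A]}(t)\,\dd t=\big(S(\mathbf x,z),S'(\mathbf y,z)\big).
\end{equation}
This is an inner product in $L_2(\mathbb P_W\otimes\lambda^1)$ of vectors with $\|S\|=h^{-1/2}$ and $\|S'\|\le A^{1/2}$. It is the only use we make of the form \eqref{eq:plug}.

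\smallskip
\emph{Step 2: Homogeneous ladders.} Let $k\geq m+n+1$ and take a very long $\gamma$-ladder. Colour each pair of indices $i<j$ by $(u_j(z_i),u_i(z_j))$. Colour each set of $m+n+1$ indices by the list of values of $\Psi$ under all assignments of the corresponding points to its arguments. Round all values down to multiples of $1/k$, so that there are finitely many colours. By Ramsey's theorem, some subladder of length $k$ is monochromatic for both colourings. Denote it again by $(u_i,z_i)_{i\le k}$.

Let $k\to\infty$ along a subsequence on which all these colours converge. Then, uniformly in the indices:
\begin{itemize}
\item $u_i(z_j)\to a'$ for $j<i$ and $u_i(z_j)\to a''$ for $j>i$, where $\kappa=e^{a'-a''}\in[e^\gamma,e^{2b}]$;
\item if $\Psi$ is evaluated at ladder points with distinct indices, and $\omega$ is the ordering which these indices induce on the symbols $x_1,\ldots,x_n,y_1,\ldots,y_m,z$, then the value tends to a limit $\Psi^*(\omega)$.
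\end{itemize}

\emph{Step 3: The interlacing of the samples is invisible.} Suppose that an $x$-symbol immediately precedes a $y$-symbol in $\omega$, and let $\omega'$ arise by exchanging them. Assign the symbols before this pair to the first points of the ladder, and the symbols after it to the last points. This leaves $k'=k-m-n+1$ points in between. Let $S_i$ be the vector $S(\mathbf x,z)$ when the $x$-symbol is placed at the $i$th of these points. Let $S_j'$ be the vector $S'(\mathbf y,z)$ when the $y$-symbol is placed at the $j$th. By \eqref{eq:inner} and Step 2,
\[
\sum_{i\ne j}\frac{(S_i,S'_j)}{j-i}=\big(\Psi^*(\omega)-\Psi^*(\omega')+o(1)\big)\sum_{i<j}\frac1{j-i}.
\]
The last sum is of order $k'\log k'$. Hilbert's inequality states that $|\sum_{i\ne j}s_it_j/(j-i)|\le\pi\|s\|_2\|t\|_2$ for real sequences. Applied to each coordinate in an orthonormal basis, it bounds the left side by $\pi k'(A/h)^{1/2}$. Hence $\Psi^*(\omega)=\Psi^*(\omega')$.

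By such exchanges we can move all $x$-symbols in front of all $y$-symbols on either side of $z$. So $\Psi^*(\omega)$ depends only on the ordering of $x_1,\ldots,x_n,z$ and the ordering of $y_1,\ldots,y_m,z$.

\smallskip
\emph{Step 4: A limit model.} For $p\in(0,1)$ let $t_p=p/(1+(\kappa-1)(1-p))$, and define
\[
r_p(s)=\begin{cases}1+(\kappa-1)(1-p),&0<s\le t_p,\\ 1-(\kappa-1)p/\kappa,&t_p<s\le1.\end{cases}
\]
This is a probability density on $(0,1]$, and its first value is $\kappa$ times its second. Moreover $t_p\le p$ and $1-t_p\le\kappa(1-p)$.

Let $\iota(s)=z_{\lceil ks\rceil}$, let $Q$ be the image of the uniform distribution under $\iota$, and let $(P,Q)\in\cP(\cH)$ be given by $u=u_{\lceil kt_p\rceil}$. By Step~2, $(\dd P/\dd Q)\circ\iota\to r_p$ in $L_1(0,1]$. In particular, the total variation distance between $P$ and the image of $r_p\,\dd\lambda^1$ tends to zero.

Draw $n$ points from $r_p$ and, independently, $m$ uniform points. Let $\Lambda(p,s)$ be the expectation of $\Psi^*$ at the ordering of these points and $s$. Since ties between indices have vanishing probability, $\E\psi(\log\hat r(\iota(s)))\to\Lambda(p,s)$ for each $s$. Therefore \eqref{eq:test} and dominated convergence give
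\begin{equation}\label{eq:limit}
\int_{\{|r_p-1|\ge c_0\}}\big|\Lambda(p,s)-1\{s\le t_p\}\big|\,\dd s\le4\eps^2/c_0^2,\qquad 0<p<1 .
\end{equation}
By Step~3 and the probability integral transform, $\Lambda(p,s)$ depends on $p$ only through $\int_0^sr_p$.

\smallskip
\emph{Step 5: Two indistinguishable alternatives.} For $s\in[1/3,2/3]$ and $v\in[v_0,2v_0]$ put
\[
p_1=1-v/s,\qquad p_2=\kappa v/(1-s).
\]
Since $6\kappa v_0\le1/4$, we have $t_{p_2}\le1/4<s<3/4\le t_{p_1}$. Hence
\[
r_{p_1}(s)=1+\frac{(\kappa-1)v}s\ge1+c_0,\qquad r_{p_2}(s)=1-\frac{(\kappa-1)v}{1-s}\le1-c_0 ,
\]
while $\int_0^sr_{p_1}=s+(\kappa-1)v=\int_0^sr_{p_2}$. Thus $\Lambda(p_1,s)=\Lambda(p_2,s)$, that is,
\[
\big(1-\Lambda(p_1,s)\big)+\Lambda(p_2,s)=1 .
\]
Integrate this identity over the rectangle of pairs $(s,v)$, which has area $v_0/3$. In the two terms substitute $p_1$ and $p_2$, respectively, for $v$, and note that $|\partial v/\partial p_i|\le1$. By \eqref{eq:limit} we obtain $v_0/3\le8\eps^2/c_0^2$, as claimed.
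\end{proof}

\appendix

\section{Remaining proofs for Section \ref{sec:rates}}\label{app:rates}

\begin{proof}[Completion of the proof of Theorem \ref{T:point}]
Let $x=0$ and let $N$ be large.

\emph{Unrestricted estimators.} \citet[Section~3]{HM26} prove that their trimmed local polynomial estimator has mean squared error $\mathcal O(N^{-2\beta/(2\beta+d)})$, uniformly over $\cF_1(0)$. The matching lower bound holds already on $\cF_\infty(0)$. Use the notation of Section~\ref{sec:pfpoint} with $\cC=\cU$. Let $h=N^{-1/(2\beta+d)}$ and $r=1+ch^\beta\phi(\cdot/h)$, where $c$ is small and $\phi\ge0$ is smooth, supported in $B$ and equal to $1$ at $0$. Compare $([1],[1])$ with $([r],[1])$ if $n=N$, and with $([1],[1/r])$ otherwise. By \eqref{eq:chi}, the $\chi^2$-divergence between the two laws of the data is bounded. The two-point method \citep[Chapter~2]{T09} gives $\cR_x(\cF_\infty(0))\ge ch^{2\beta}$. Together with \eqref{eq:sat}, this proves all lower bounds in the theorem.

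\smallskip
It remains to construct the plug-in estimators. Let $h=N^{-1/(2\alpha+d)}$ and $r_0=r(0)$. On $B$ consider the measures
\[
\hat\mu_f=\frac1{nh^d}\sum_{i:\,X_i\in hB}\delta_{X_i/h},\qquad\mu_f(\dd z)=f(hz)\,\dd z,
\]
and define $\hat\mu_g,\mu_g$ in the same way. If $U$ is a finite vector of monomials, $v$ is a monomial and $A$ is fixed, then
\begin{equation}\label{eq:unif}
\E\sup_{\|\theta\|\le A}\Big|\int v\,e^{-\theta^\top U}\,\dd(\hat\mu_f-\mu_f)\Big|^2\le\frac C{Nh^d},
\end{equation}
and likewise for $g$. Indeed, expand the exponential in powers of the coordinates of $\theta$ and apply Minkowski's inequality. Every monomial is bounded by $1$ on $B$, so its integral under $\hat\mu_f$ has variance at most $\rho_2\lambda^d(B)/(nh^d)$.

\smallskip
\emph{The cases $s=1$ and $s=2$.} Put $I(\mu)=\min_{\|\theta\|\le A}\int e^{-\theta^\top z}\mu(\dd z)$ and
\[
\hat f=I(\hat\mu_f)+1/N,\qquad\hat g=\max\{I(\hat\mu_g),\rho_3\rho_4\}.
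\]
We show that, for a suitable $A$,
\begin{equation}\label{eq:bias}
I(\mu_g)\ge\rho_3\rho_4,\qquad I(\mu_f)=r_0I(\mu_g)+\mathcal O(h^\alpha).
\end{equation}
This implies $|\hat r-r_0|\le C(|I(\hat\mu_f)-I(\mu_f)|+|I(\hat\mu_g)-I(\mu_g)|+h^\alpha)$, and \eqref{eq:unif} gives the rate.

If $\alpha\le1$, take $A=0$. Then \eqref{eq:bias} follows from \eqref{eq:boundary} and $r(y)=r_0+\mathcal O(\|y\|^\alpha)$.

Now let $s=2$ and $1<\alpha\le2$. On $\cU$ we have $0\le r(y)=r_0+v^\top y+\mathcal O(\|y\|^\alpha)$ with $v=\nabla r(0)$. If $r_0=0$, then $v=0$. Otherwise evaluate at distance $cr_0^{1/\alpha}$ in the direction of $-v$. In both cases $\|v\|\le Cr_0^{1-1/\alpha}$. Put $\vartheta=0$ if $r_0\le h^\alpha$, and $\vartheta=hv/r_0$ otherwise. Then $\|\vartheta\|\le A_1$ for a constant $A_1$, and
\[
r(hz)=r_0e^{\vartheta^\top z}+\mathcal O(h^\alpha),\qquad z\in B .
\]
This holds because $h\|v\|\le Ch^\alpha$ in the first case, and $r_0\|\vartheta\|^2\le Ch^2r_0^{1-2/\alpha}\le Ch^\alpha$ in the second.

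The function $\Phi(\theta)=\int e^{-\theta^\top z}\mu_g(\dd z)$ satisfies $\Phi(\theta)\ge\rho_3\int_Be^{-\theta^\top z}\dd z\ge\rho_3\lambda^d(B)$ and $\Phi(0)\le\rho_2\lambda^d(B)$. So it attains its global minimum in a ball of constant radius $A_0$. With $A=A_0+A_1$ we get $I(\mu_g)=\min\Phi$ and
\[
I(\mu_f)=r_0\min_{\|\theta\|\le A}\Phi(\theta-\vartheta)+\mathcal O(h^\alpha)=r_0\min\Phi+\mathcal O(h^\alpha),
\]
which proves \eqref{eq:bias}.

\smallskip
\emph{The case $s=\infty$.} Let $U(z)=(z^{\mathbf k})_{|\mathbf k|\le l}$ and
\[
\Phi_f(\theta)=\int e^{-\theta^\top U}\,\dd\mu_f+\int_B\theta^\top U(z)\,\dd z .
\]
Define $\Phi_g$, $\hat\Phi_f$ and $\hat\Phi_g$ analogously. The densities of $\mu_f$ and $\mu_g$ lie in $[\rho_3\rho_7,\rho_2]$. Since $\rho_3\rho_7e^{-t}+t\ge|t|-C$, we have $\Phi_f(\theta)\ge c\|\theta\|-C$, while $\Phi_f(0)\le C$. The same holds for $\Phi_g$. So their minimizers $\theta_f,\theta_g$ lie in a ball of constant radius $A$. On every fixed ball the Hessians of $\Phi_f$ and $\Phi_g$ are uniformly positive definite.

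Let $\hat\theta_f,\hat\theta_g$ be measurable minimizers of $\hat\Phi_f,\hat\Phi_g$ over $\|\theta\|\le A$, and put $\hat f=\exp(\hat\theta_f^\top U(0))$ and $\hat g=\exp(\hat\theta_g^\top U(0))$. Since $\nabla\hat\Phi_f(\hat\theta_f)^\top(\hat\theta_f-\theta_f)\le0$,
\[
c\|\hat\theta_f-\theta_f\|^2\le\nabla\Phi_f(\hat\theta_f)^\top(\hat\theta_f-\theta_f)\le\|\nabla(\Phi_f-\hat\Phi_f)(\hat\theta_f)\|\,\|\hat\theta_f-\theta_f\| .
\]
By \eqref{eq:unif}, $\E\|\hat\theta_f-\theta_f\|^2\le C/(Nh^d)$, and likewise for $g$.

As $r\ge\rho_7$, Taylor's formula gives $\log r(hz)=\vartheta^\top U(z)+\mathcal O(h^\beta)$ on $B$, with $\|\vartheta\|\le C$ and $\vartheta^\top U(0)=\log r_0$. Therefore
\[
\nabla\Phi_f(\theta_g+\vartheta)=\nabla\Phi_g(\theta_g)+\mathcal O(h^\beta)=\mathcal O(h^\beta),
\]
and strong convexity yields $\theta_f-\theta_g=\vartheta+\mathcal O(h^\beta)$. All exponents are bounded, so $\E(\hat f/\hat g-r_0)^2\le C/(Nh^d)+Ch^{2\beta}$.
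\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T:global}]
For \eqref{eq:g1}, let $\mathcal N\subset C^\beta(L)$ be a $\delta$-net in the supremum norm with $\log|\mathcal N|\le C\delta^{-d/\beta}$ \citep[Theorem~2.7.1]{VW96}. Let $\hat r$ minimize \eqref{eq:lsif} over $\mathcal N$. The difference $\hat M(v)-\hat M(r)$ is a sum of independent terms bounded by $C/N$. It has mean $\Delta(v)=\int(v-r)^2\dd Q$ and variance at most $C\Delta(v)/N$. By Bernstein's inequality and the union bound, with probability at least $1-e^{-t}$,
\[
|\hat M(v)-\hat M(r)-\Delta(v)|\le\tfrac12\Delta(v)+C\,\frac{\log(2|\mathcal N|)+t}N\qquad\text{for all }v\in\mathcal N .
\]
Comparing $\hat r$ with a net point closest to $r$ and integrating over $t$ gives $\E\Delta(\hat r)\le C(\delta^2+\delta^{-d/\beta}/N)$. Take $\delta=N^{-\beta/(2\beta+d)}$.

For \eqref{eq:g2}, partition $[0,1]^d$ into cubes of side $h\asymp N^{-1/(2+d)}$. On a cube with probabilities $p,q$ and empirical frequencies $\hat p,\hat q$, put $\hat f=\hat p+1/N$ and $\hat g=\hat q+1/N$. If $q>0$, then $p/q\le L$, and $|r-p/q|\le Ch$ on the cube. Distinguishing whether or not $\hat g\ge q/2$, we find
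\[
\tr{\hat f/\hat g-p/q}\le C\big(|\hat f-p|+|\hat g-q|\big)/q .
\]
Hence $q\,\E\tr{\hat f/\hat g-p/q}^2\le C/N$ if $q>1/N$, and this bound is trivial if $q\le1/N$. Summing over the cubes bounds the risk by $C/(Nh^d)+Ch^2$.
\end{proof}

\section{Proofs of technical lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{L:log}]
If $|t-r|\le r/2$, then $|\log(t/r)|\le2|t-r|/r$. Otherwise $2|t-r|/r>1$. So $r\tr{\log(t/r)}\le\min\{2|t-r|,r\}\le2\tr{t-r}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:ladder}]
Reversing the order of a ladder exchanges the roles of functions and points, so it suffices to show that (a) and (c) are equivalent. A $\gamma$-ladder of length $2^{j+1}-1$ yields a $\gamma$-tree of depth $j$ by binary search, with the points of even index at the inner nodes and the functions of odd index at the leaves. Thus (a) implies (c).

For the converse, colour the inner nodes of a tree of depth $j_1+\cdots+j_p$ with $p$ colours. Then for some $i$ there is an embedded complete tree of depth $j_i$ whose inner nodes have colour $i$, where the embedding preserves left and right descendants. This follows by induction: if the root has colour $i$, apply the claim with $j_i-1$ to both branches.

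Now cover $[-b,b]$ by finitely many intervals of length $\gamma/4$, and start with a very deep $\gamma$-tree. At stage $i$, pick a leaf $u_i$ of the current tree, and colour each inner node $(z,a)$ by an interval containing $u_i(z)$. Pass to a deep monochromatic subtree, with interval $I_i$ and root $(z_i,a_i)$. One of the half-lines $(-\infty,a_i]$ and $[a_i+\gamma,\infty)$ has distance at least $\gamma/4$ from $I_i$. Continue with the corresponding branch.

For $j>i$ we then have $u_i(z_j)\in I_i$, while $u_j(z_i)$ has distance at least $\gamma/4$ from $I_i$, on a side that depends only on $i$. A fixed fraction of the stages share the same interval and side. In their original or reversed order, they form a $\gamma/4$-ladder. If (a) fails, the number of stages can be made arbitrarily large, so (c) fails.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:gc}]
By \citet{ABCH97}, for each $\delta>0$ the restriction of $\cH$ to any $n\ge2$ points has a $\delta$-net in the maximum norm of size at most $\exp(C_\delta\log^2n)$. The same then holds for $\cK$. By the maximal inequality for finitely many sub-Gaussian variables, the Rademacher averages of $\cK$ tend to zero, uniformly in the points. Passing to the convex hull leaves these averages unchanged. By the contraction principle, they still tend to zero after composition with $\psi$. Symmetrization gives the claim.
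\end{proof}

\end{document}
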